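\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[Gibbs Measure for the SBO System: an Elementary Proof]
{An Elementary Proof of the Invariance of the Gibbs Measure for the
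Schr\"odinger-Benjamin-Ono System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
T.~Oh proved that the periodic Schr\"odinger-Benjamin-Ono system with
$|\g|\ne 0,1$ is globally well-posed almost surely with respect to its Gibbs
measure, and that its flow preserves this measure. We give a short,
self-contained proof. One integration by parts in time yields unconditional
uniqueness and short-time bounds in a weighted $\ell^\infty$ space of Fourier
coefficients. Given uniqueness, the Arzel\`a-Ascoli theorem suffices to pass
from the Galerkin systems to the full flow. No Bourgain space, Strichartz
estimate or abstract Wiener space is used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the periodic Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{SBO}
\begin{cases}
iu_t+u_{xx}=\al vu,\\
v_t+\g\mathcal{H}v_{xx}=\beta(|u|^2)_x,\\
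(u,v)|_{t=0}=\zeta,
\end{cases}
\qquad (x,t)\in\T\times\R .
\end{equation}
Here $\T=\R/2\pi\Z$, the unknown $u$ is complex, $v$ is real,
$\al,\beta,\g\in\R\setminus\{0\}$, and $\mathcal{H}$ is the Hilbert transform,
with symbol $-i\operatorname{sgn}(n)$. Funakoshi-Oikawa \cite{FO} derived
\eqref{SBO} as a model for a short surface wave coupled to a long internal wave.

Smooth solutions conserve the mean of $v$, the $L^2$ norm of $u$, and the
Hamiltonian
\[
H(u,v)=\frac12\int|u_x|^2dx+\frac{\kk}{2}\int\big(|\dx|^{\frac12}v\big)^2dx
+\frac{\al}{2}\int v|u|^2dx,
\qquad \kk=-\frac{\al\g}{2\beta}.
\]
If $\kk>0$, one therefore expects the flow to preserve the Gibbs measure
\begin{equation}\label{GIBBS}
d\mu=Z^{-1}\,\ind_{\{\|u\|_{L^2}\le B,\ |\int v\,dx|\le B\}}\,
e^{-\nu H(u,v)}\,du\,dv,\qquad \nu,B>0 .
\end{equation}
The precise definition is in Section \ref{SEC:MEASURE}. Typical data lie in
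$H^\s\times H^{\s-\frac12}$ only for $\s<\frac12$.

We briefly review the Cauchy problem. For the real line, see
Bekiranov-Ogawa-Ponce \cite{BOP}, Pecher \cite{PECH}, and the recent account in
Dai-Forlano \cite{DF}. On $\T$, for $|\g|\ne1$, Angulo-Matheus-Pilod \cite{AMP}
obtained local well-posedness in $H^\s\times H^{\s-\frac12}$ for $\s\ge\frac12$,
which just misses the Gibbs data. Oh \cite{OH} showed that the solution map
cannot be $C^2$ for smaller $\s$. To get around this, he followed Bourgain
\cite{BO1,BO2} and imposed an additional pointwise bound on the Fourier
coefficients $u_n,v_n$. For $z=(u,v)$, put
\[
\|z\|_s=\sup_{n\in\Z}\max\big(\jb{n}^s|u_n|,\ \jb{n}^{s-\frac12}|v_n|\big),
\qquad \F^s=\{z:\|z\|_s<\infty\},
\]
where $\jb{n}=1+|n|$. Assuming $|\g|\neq 0,1$, Oh proved local well-posedness in
\[
\HH^{s_1,s_2}=\big(H^{s_1}\times H^{s_1-\frac12}\big)\cap\F^{s_2}
\]
for $s_1$ slightly below $\frac12$ and $s_2<2s_1$ slightly below $1$. From this
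he deduced his main theorem, the almost sure global well-posedness and the
invariance of $\mu$ \cite[Theorem 1.3]{OH}.

We know of no other proof of that theorem. Its local part rests on the periodic
$L^4$ Strichartz estimate and on two bilinear estimates in an intersection of
Bourgain spaces. The measure is constructed with abstract Wiener spaces and
Bourgain's integrability argument for the focusing NLS. For the approximation by
Galerkin systems and the globalization, \cite{OH} refers to earlier work such as
\cite{BO1}.

The proof becomes much shorter if one discards the Sobolev norm and works in
$\F^s$ alone. Gibbs data belong to $\F^s$ for every $s<1$, and for $s>\frac34$
the convolutions in \eqref{SBO} converge absolutely. Thus \eqref{SBO} is a
countable system of classical ODEs, whose nonlinearity loses $\frac32-s$
derivatives. The interaction of $u_n$, $u_m$ and $v_k$, where $n=m+k$,
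oscillates with frequency
\begin{equation}\label{PHASE}
\Omega=n^2-m^2-\g k|k|=k\ell,\qquad \ell=n+m-\g|k| .
\end{equation}
A single integration by parts in time gains a factor $|\Omega|^{-1}$, and this
more than repays the loss, even if every term is replaced by its absolute value.
As observed in \cite{OH}, each equation contains only boundedly many terms with
$|\ell|<1$, and the sup norm handles these directly. This gives the following
result. By a solution in $\F^s$ we mean one that is merely locally bounded in
$\F^s$; see Section \ref{SEC:NOT}.

\begin{theorem}\label{THM:LWP}
Let $|\g|\ne0,1$, $\frac34<s<1$ and $\theta=2-\frac{3}{2s}$.

\textup{(a)} Two solutions of \eqref{SBO} in $\F^s$ on the same interval
coincide if they agree at one time.

\textup{(b)} Let $K\ge1$ and $\tau=cK^{-2/\theta}$, where
$c=c(s,\al,\beta,\g)>0$ is small. If $\|\zeta\|_s\le K$, then \eqref{SBO} has a
solution $z$ on $[-\tau,\tau]$ with $\|z(t)\|_s\le2K$. Any two such solutions
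satisfy $\|z(t)-\wt z(t)\|_s\le2\|\zeta-\wt\zeta\|_s$.
\end{theorem}

Because uniqueness is unconditional, Galerkin solutions with the same data
converge to the solution along any subsequence on which they are bounded. No
estimate of the truncation error is needed. We arrive at Oh's theorem, in the
following form.

\begin{theorem}\label{THM:MAIN}
Let $|\g|\ne0,1$, $\frac{\al\g}{\beta}<0$ and $\nu,B>0$. Then $\mu$ is a
well-defined probability measure, and there is a Borel set
$\Sigma\subset\bigcap_{s<1}\F^s$ with $\mu(\Sigma)=1$ such that the following
hold.

\textup{(a)} For each $\zeta\in\Sigma$, \eqref{SBO} has a global solution
$\Phi(t)\zeta$. For every $s\in(\frac34,1)$, it is the unique solution in
$\F^s$, it belongs to $C(\R;\F^s)$, and
\begin{equation}\label{GROWTH}
\|\Phi(t)\zeta\|_s\le C(\zeta,s)\sqrt{\log(2+|t|)} .
\end{equation}
For every $T>0$, the solution map on $[-T,T]$ is defined and Lipschitz on a
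neighborhood of $\zeta$ in $\F^s$.

\textup{(b)} The maps $\Phi(t)$, $t\in\R$, form a group of Borel bijections of
$\Sigma$, and each of them preserves $\mu$.
\end{theorem}

Note that $\F^s\subset\HH^{s_1,s_2}$ if $s\geq s_2$ and $s>s_1+\frac12$. Hence
these solutions are continuous in every $\HH^{s_1,s_2}$ with $s_1<\frac12$ and
$s_2<1$. The solutions of \cite{OH} are locally bounded in $\F^{s_2}$, so
Theorem \ref{THM:LWP}\,(a) shows that $\Phi(t)$ is the flow constructed there.
In the Appendix we also recover well-posedness in the norm of $\HH^{s_1,s_2}$.

The individual devices in the proof are known. Integration by parts in time as a
route to unconditional uniqueness comes from Babin-Ilyin-Titi \cite{BIT}; see
also Kwon-Oh \cite{KO}, and Gubinelli \cite{GUB} for a related treatment of KdV
in Fourier-Lebesgue spaces. The works closest to Section \ref{SEC:LWP} concern
the Zakharov system. Erdo\u{g}an-Tzirakis \cite{ET} integrate by parts once and
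estimate the resulting cubic terms in Bourgain spaces. Kishimoto \cite{KI}
obtains unconditional uniqueness from a general scheme with infinitely many
integrations by parts. Eliminating the Gaussian field $v$, as in Section
\ref{SEC:MEASURE}, is familiar for systems of Zakharov type (cf.\
\cite{LRS,BO2}). The union bound over short time intervals in Section
\ref{SEC:INV} is Bourgain's \cite{BO1}. Compactness was used by
Albeverio-Cruzeiro \cite{AC} and Burq-Thomann-Tzvetkov \cite{BTT} to construct
stationary solutions without uniqueness. What we add is the observation that, in
$\F^s$, the whole deterministic analysis of \eqref{SBO} reduces to the two
elementary sums of Lemma \ref{LEM:SUM}.

\section{Notations}\label{SEC:NOT}

We normalize $dx$ to have mass one and write $u=\sum u_ne^{inx}$. In particular,
$v_0$ is the mean of $v$. Let $\X$ be the space of all pairs of complex
sequences $(u_n,v_n)_{n\in\Z}$ with $v_{-n}=\cj{v_n}$, with the metrizable
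topology of coefficientwise convergence. Borel sets refer to this topology. (On
$\bigcap_{s<1}\F^s$, the norms of $\F^s$ and $\HH^{s_1,s_2}$ above give the same
Borel sets, by separability.) We write $A\lesssim A'$ for $A\le CA'$, and
$A\sim A'$ if also $A'\lesssim A$. Constants $c,C>0$ may depend on
$s,\al,\beta,\g,\nu,B$, but never on the truncation parameter $N$ below.

If $0<\s_1,\s_2<1<\s_1+\s_2$, then
\begin{equation}\label{CONV}
\sum_{q\in\Z}\jb{q}^{-\s_1}\jb{p-q}^{-\s_2}\lesssim\jb{p}^{1-\s_1-\s_2}.
\end{equation}
To see this, sum separately over $|q|\le|p|/2$, over $|p-q|\le|p|/2$, and over
the remaining $q$, for which $\jb{p-q}\sim\jb{q}\gtrsim\jb{p}$.

For $N\in\N\cup\{\infty\}$, let $P_N$ be the projection onto the frequencies
$|n|\le N$, and let $\chi_N$ be the indicator of $\max(|n|,|m|,|k|)\le N$. The
\emph{$N$-system} is
\begin{equation}\label{NSYS}
\begin{aligned}
\dt u_n&=-in^2u_n-i\al\sum_{m+k=n}\chi_N\,u_mv_k,\\
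\dt v_k&=-i\g k|k|v_k+i\beta k\sum_{n-m=k}\chi_N\,u_n\cj{u_m}.
\end{aligned}
\end{equation}
For $N=\infty$ this is \eqref{SBO}. For $\frac34<s<1$, a \emph{solution in
$\F^s$} on an interval $I$ is a locally bounded map $z:I\to\F^s$ whose
coefficients are continuous and satisfy \eqref{NSYS} in integrated form. By
\eqref{CONV}, the series in \eqref{NSYS} then converge absolutely and locally
uniformly in $t$, so the coefficients are $C^1$.

Suppose that $N<\infty$. Then each coefficient with index outside $[-N,N]$
rotates at a fixed speed, while $P_Nz=(u^N,v^N)$ solves the finite dimensional
system
\[
\dt u^N=-iG_1,\qquad \dt v^N=\tfrac{2\beta}{\al}\dx G_2,
\]
where $G_1=P_N(-u^N_{xx}+\al v^Nu^N)$ and
$G_2=P_N(\kk|\dx|v^N+\frac\al2|u^N|^2)$. Hence
\[
\dt H(P_Nz)=\operatorname{Re}\int\cj{G_1}\,\dt u^N dx+\int G_2\,\dt v^Ndx=0 .
\]
The first equation is linear and skew-adjoint in $u^N$. The second is affine in
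$v^N$ with skew-adjoint linear part. So $\|u^N\|_{L^2}$ is conserved, and the
vector field is divergence free. Moreover,
$|v_k(t)|\le|v_k(0)|+|\beta kt|\,\|u^N\|_{L^2}^2$, which rules out blow-up, and
$v_0$ is constant. Thus the $N$-system has a global flow $\Phi_N(t)$, which is
continuous on $\X$.

\section{Local Well-Posedness in $\F^s$}\label{SEC:LWP}

Throughout this section,
\[
|\g|\ne0,1,\qquad \tfrac34<s<1,\qquad \dl=2s-\tfrac32\in(0,\tfrac12),
\qquad\theta=\dl/s\in(0,1).
\]
Theorem \ref{THM:LWP} will follow from one estimate.

\begin{proposition}\label{PROP:DIFF}
There is $C_0\ge1$ with the following property. Let $N\le\infty$, $R\ge1$ and
$0<T\le1$. Let $z,\wt z$ solve the $N$-system on an interval $I$ with
$0\in I\subset[-T,T]$, and suppose that $\|z(t)\|_s,\|\wt z(t)\|_s\le R$ on $I$.
Then $D=\sup_{t\in I}\|z(t)-\wt z(t)\|_s$ satisfies
\[
D\le\|z(0)-\wt z(0)\|_s+C_0T^\theta R^2D .
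\]
\end{proposition}

We treat the two equations of \eqref{NSYS} together. Both sums run over triples
$(n,m,k)$ with $n=m+k$, one of whose entries is fixed. Call the fixed entry $p$
and the other two $q,r$. That is,
\[
(p,q,r)=(n,m,k)\ \text{ in the first sum},\qquad
(p,q,r)=(k,n,m)\ \text{ in the second}.
\]
In both cases $|r|=|p-q|$. We write $\sum_{(p)}$ for either sum, and set
\[
w=\jb{k}^{\frac12}\jb{q}^{-s}\jb{r}^{-s},\qquad M=\max(\jb n,\jb m,\jb k).
\]

\begin{lemma}\label{LEM:SUM}
With $\Omega$ as in \eqref{PHASE} and the convention $1/0=\infty$, we have
\begin{align}
\sum_{(p)}w&\lesssim\jb{p}^{-\dl},\label{SUM1}\\
\sum_{(p),\ k\ne0}w\,\min\Big(1,\frac{M^{s-\dl}}{|\Omega|}\Big)
&\lesssim\jb{p}^{-s-\dl}.\label{SUM2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{SUM1}, apply \eqref{CONV} with $(\s_1,\s_2)=(s,s-\frac12)$ to the
first sum and with $(\s_1,\s_2)=(s,s)$ to the second.

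We turn to \eqref{SUM2}. Note that $s-\dl=\frac32-s$ and $-s-\dl=\frac32-3s$.
With $\g'=\g\operatorname{sgn}(k)$, we have $\Omega=k\ell$ and
\begin{equation}\label{ELL}
\ell=2n-(1+\g')k=2m+(1-\g')k .
\end{equation}
Since $1\pm\g'\ne0$, this gives $|k|\lesssim|\ell|+\min(|n|,|m|,|k|)$. It also
gives $|n|,|m|\lesssim|\ell|+|k|$. Hence, for some $C_1=C_1(\g)$,
\begin{equation}\label{MAXMIN}
M\le C_1\big(|\ell|+\min(\jb n,\jb m,\jb k)\big).
\end{equation}

\noindent$\bullet$ {\bf Case 1:} $|\ell|\ge M/(2C_1)$.
Then $|\Omega|\gtrsim\jb kM$, so the summand is
$\lesssim M^{\frac12-s}\jb q^{-s}\jb r^{-s}$. Since $M\ge\jb p$, \eqref{CONV}
bounds the sum of these terms by
$C\jb p^{\frac12-s}\jb p^{1-2s}=C\jb p^{\frac32-3s}$.

\smallskip
\noindent$\bullet$ {\bf Case 2:} $|\ell|<M/(2C_1)$.
By \eqref{MAXMIN}, $\jb n\sim\jb m\sim\jb k\sim\jb p$. So the summand is
\[
\lesssim\jb p^{\frac12-2s}\min\big(1,\jb p^{\frac12-s}|\ell|^{-1}\big).
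\]
By \eqref{ELL}, for fixed $k$, $\ell$ is affine in $n$ with slope $2$. For fixed
$n$, it is affine in $k$ on each of the half-lines $\pm k>0$, with slope
$-(1\pm\g)\ne0$. Thus, in either sum and for each integer $j\ge0$, only $O(1)$
terms satisfy $j\le|\ell|<j+1$. The terms of this case therefore add up to
\[
\lesssim\jb p^{\frac12-2s}
\Big(1+\jb p^{\frac12-s}\sum_{1\le j\le C\jb p}\frac1j\Big)
\lesssim\jb p^{\frac12-2s}\le\jb p^{\frac32-3s}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:DIFF}]
Put $a_n=e^{itn^2}u_n$ and $b_k=\jb k^{-\frac12}e^{it\g k|k|}v_k$, so that
$\|z\|_s=\sup_p\jb p^s\max(|a_p|,|b_p|)$. Then \eqref{NSYS} becomes
\begin{align*}
\dt a_n&=-i\al\sum_{m+k=n}\chi_N\jb k^{\frac12}e^{it\Omega}a_mb_k,\\
\dt b_k&=i\beta k\jb k^{-\frac12}\sum_{n-m=k}\chi_N e^{-it\Omega}a_n\cj{a_m}.
\end{align*}
Both equations have the form
$\dt y_p=\sum_{(p)}\ld\,e^{\pm it\Omega}y_qy_r$. Here each $y$ stands for $a$,
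$\cj a$ or $b$, and $\ld=\ld(n,m,k)$ is independent of $t$, with
$|\ld|\lesssim\jb k^{\frac12}$. Define $\wt y$ from $\wt z$ in the same way, and
let $d=y-\wt y$. Then
\[
\dt d_p=\sum_{(p)}e^{\pm it\Omega}f,\qquad f=\ld\,(d_q\,y_r+\wt y_q\,d_r).
\]
Since $|y_p|,|\wt y_p|\le R\jb p^{-s}$ and $|d_p|\le D\jb p^{-s}$, we have
$|f|\lesssim RDw$, and \eqref{SUM1} gives
\[
|\dt y_p|,\ |\dt\wt y_p|\lesssim R^2\jb p^{-\dl},\qquad
|\dt d_p|\lesssim RD\jb p^{-\dl}\qquad\text{for all }p .
\]
By the product rule and $\jb q,\jb r\le M$, it follows that
$|\dt f|\lesssim R^2DM^{s-\dl}w$. Estimating directly, or after one integration
by parts, we obtain for $t\in I$
\[
\Big|\int_0^te^{\pm it'\Omega}f(t')\,dt'\Big|
\lesssim R^2D\,w\,\min\Big(T,\frac{M^{s-\dl}}{|\Omega|}\Big).
\]
By Lemma \ref{LEM:SUM}, the terms with $k\ne0$ contribute to $|d_p(t)-d_p(0)|$
at most
\begin{equation}\label{GAIN}
CR^2D\min\big(T\jb p^{-\dl},\jb p^{-s-\dl}\big)\le CR^2D\,T^\theta\jb p^{-s},
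\end{equation}
where we used $\min(x,x')\le x^\theta (x')^{1-\theta}$. The terms with $k=0$
vanish in the equation for $b$. In the equation for $a$ there is one such term.
It has $w=\jb p^{-s}$ and contributes at most $CTR^2D\jb p^{-s}$. Now multiply
by $\jb p^s$ and take the supremum over $p$ and $t$.
\end{proof}

For $K\ge1$, define $\tau=\tau(K)\le1$ by
\[
C_0\tau^\theta(2K)^2=\tfrac14 .
\]

\begin{proof}[Proof of Theorem \ref{THM:LWP}\,\textup{(a)}]
We may assume that the interval is compact, so that both solutions are bounded
by $2K$ for some $K\ge1$. Suppose that they agree at $t_0$. After a translation
in time, Proposition \ref{PROP:DIFF} gives $D\le D/4$ on the part of the
interval within $\tau$ of $t_0$. So they agree there, and finitely many such
steps cover the interval.
\end{proof}

The next lemma is our only tool for passing to the limit.

\begin{lemma}\label{LEM:CPT}
Let $I\ni0$ be a compact interval, and let $N_j\in\N\cup\{\infty\}$ tend to
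$\infty$. Let $z^j$ solve the $N_j$-system on $I$, with $\|z^j(t)\|_s\le R$ and
$z^j(0)\to\zeta$ in $\X$. Then \eqref{SBO} has a solution $z$ on $I$ with
$z(0)=\zeta$ and $\|z(t)\|_s\le R$, and $z^j(t)\to z(t)$ in $\X$ for every
$t\in I$.
\end{lemma}

\begin{proof}
By \eqref{CONV}, each series in \eqref{NSYS} has a summable majorant independent
of $j$ and $t$. So each coefficient of $z^j$ is bounded and Lipschitz on $I$,
uniformly in $j$. By the Arzel\`a-Ascoli theorem and a diagonal argument, every
subsequence has a further subsequence along which each coefficient converges
uniformly. The limit $z$ satisfies $z(0)=\zeta$ and $\|z(t)\|_s\le R$. By
dominated convergence, it satisfies the integrated form of \eqref{NSYS} with
$N=\infty$. By Theorem \ref{THM:LWP}\,(a), $z$ does not depend on the
subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LWP}\,\textup{(b)}]
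Let $\|\zeta\|_s\le K$ and $N<\infty$. The function
$t\mapsto\|\Phi_N(t)\zeta\|_s$ is continuous, since all but finitely many
coefficients have constant modulus. If it is at most $2K$ on $[-T,T]$ for some
$T\le\tau$, then Proposition \ref{PROP:DIFF} with $\wt z=0$ shows that it is at
most $\frac32K$ there. By continuity,
\begin{equation}\label{LOCAL}
\|\zeta\|_s\le K\quad\Longrightarrow\quad
\sup_{|t|\le\tau(K)}\|\Phi_N(t)\zeta\|_s\le2K .
\end{equation}
Lemma \ref{LEM:CPT} now provides the solution, and Proposition \ref{PROP:DIFF}
gives the Lipschitz bound.
\end{proof}

\section{Construction of the Gibbs Measure}\label{SEC:MEASURE}

From now on $\kk>0$. Let $\rho$ be the probability measure on $\X$ under which
$u_n$ ($n\in\Z$) and $v_k$ ($k\ge0$) are independent, with the following laws.
The means $u_0$ and $v_0$ are uniform on the disc $\{|u_0|\le B\}$ and on
$[-B,B]$. For $n\ne0$ and $k\ge1$, the variables $u_n$ and $v_k$ are complex
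Gaussians with densities proportional to $e^{-\nu n^2|u_n|^2/2}$ and
$e^{-\nu\kk k|v_k|^2}$. Thus $\rho(|u_n|>x)=e^{-\nu n^2x^2/2}$ and
$\rho(|v_k|>x)=e^{-\nu\kk kx^2}$. For $s<1$ and $K\ge\max(B,1)$, a union bound
gives
\begin{equation}\label{TAIL}
\rho(\|z\|_s>K)\le3\sum_{n\ge1}e^{-cK^2n^{2-2s}}\le Ce^{-cK^2}.
\end{equation}
After enlarging $C$, the resulting bound holds for all $K\ge0$.

For $N\le\infty$, define
\begin{gather*}
V_N=\int P_Nv\,|P_Nu|^2dx=\sum_{\substack{n,m,k\\ n=m+k}}\chi_N\,\cj{u_n}u_mv_k,\\
W_N=\ind_{\{\|u\|_{L^2}\le B\}}\,e^{-\frac{\nu\al}{2}V_N},\qquad
Z_N=\int W_N\,d\rho,\qquad d\mu_N=Z_N^{-1}W_N\,d\rho .
\end{gather*}
As in \cite{OH}, the Gibbs measure \eqref{GIBBS} is by definition
$\mu=\mu_\infty$. If $z\in\F^s$ with $\frac56<s<1$, then by \eqref{CONV} the
series for $V_\infty$ converges absolutely, being dominated by
$C\|z\|_s^3\sum_k\jb k^{\frac32-3s}$. Hence $W_N\to W_\infty$ almost everywhere
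with respect to $\rho$.

\begin{lemma}\label{LEM:DENSITY}
For $1\le r<\infty$, we have $\sup_{N\le\infty}\|W_N\|_{L^r(\rho)}<\infty$.
\end{lemma}

\begin{proof}
By Fatou's lemma, it suffices to consider $N<\infty$. Take any
$s\in(\frac34,1)$, and fix $u$ with $\|u\|_{L^2}\le B$ and
$R=\|(u,0)\|_s<\infty$. Then
\[
V_N=v_0h_0+2\operatorname{Re}\sum_{k\ge1}v_k\cj{h_k},\qquad
h_k=\sum_{n-m=k}\chi_N\,u_n\cj{u_m}.
\]
We have $|h_k|\le B^2$ by Cauchy-Schwarz, and $|h_k|\lesssim R^2\jb k^{1-2s}$ by
\eqref{CONV}. Hence $|v_0h_0|\le B^3$ and
\[
|h_k|^2=|h_k|^{\frac32}|h_k|^{\frac12}\lesssim B^3R\,\jb k^{\frac12-s}.
\]
As a function of $v$, the quantity $V_N-v_0h_0$ is a centered real Gaussian with
variance $\frac{2}{\nu\kk}\sum_{k\ge1}|h_k|^2/k\lesssim R$. Integrating in $v$
first, we get
\[
\int W_N^r\,d\rho\le e^{Cr}\int e^{Cr^2\|z\|_s}\,d\rho ,
\]
which is finite by \eqref{TAIL}.
\end{proof}

\begin{corollary}\label{COR:MEASURE}
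The $\mu_N$, $N\le\infty$, are probability measures, $\mu_N\to\mu$ in total
variation, and for $s<1$
\begin{equation}\label{TAILN}
\mu_N(\|z\|_s>K)\le Ce^{-cK^2}.
\end{equation}
For finite $N$, the flow $\Phi_N(t)$ preserves $\mu_N$.
\end{corollary}

\begin{proof}
For large $L$, the independent events $\|P_Lu\|_{L^2}\le B/2$ and
$\|u-P_Lu\|_{L^2}\le B/2$ both have positive $\rho$-measure, the latter because
$u\in L^2$ almost surely. Hence $Z_N>0$ for all $N\le\infty$. The $W_N$ converge
almost everywhere and are bounded in $L^2(\rho)$, so they converge in
$L^1(\rho)$. This gives $\inf_NZ_N>0$ and the convergence in total variation.
Then \eqref{TAILN} follows from Cauchy-Schwarz, Lemma \ref{LEM:DENSITY} and
\eqref{TAIL}.

Let $N<\infty$. Up to a constant factor, $\mu_N$ is
\[
\ind_{\{\|u\|_{L^2}\le B,\ |v_0|\le B\}}\,e^{-\nu H(P_Nz)}\;
d(P_Nz)\otimes d\rho_{>N},
\]
where $d(P_Nz)$ is Lebesgue measure and $\rho_{>N}$ is the law of the remaining
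coefficients under $\rho$. By Section \ref{SEC:NOT}, the density is constant
along $\Phi_N(t)$. The flow preserves $d(P_Nz)$ by Liouville's theorem, and it
preserves $\rho_{>N}$ by the rotation invariance of complex Gaussians.
\end{proof}

\section{Global Well-Posedness and Invariance}\label{SEC:INV}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Fix $s\in(\frac34,1)$. For $T,K\ge1$ and $N\le\infty$, let $A_N=A_N(T,K)$ be the
set of data for which the $N$-system has a solution on $[-T,T]$ with
$\|z(t)\|_s\le2K$. These sets are closed in $\X$. For finite $N$, this holds
because $\Phi_N(t)$ is continuous. For $N=\infty$, it follows from Lemma
\ref{LEM:CPT} with $N_j=\infty$, which also shows that the solution at a time
$t\in[-T,T]$ is a continuous function of the data on $A_\infty$.

\smallskip
\noindent$\bullet$ {\bf Part 1:} \emph{Global solutions.}
Let $N<\infty$ and $\tau=\tau(K)$. By \eqref{LOCAL}, if $\zeta\notin A_N$, then
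$\|\Phi_N(j\tau)\zeta\|_s>K$ for some integer $j$ with $|j|\le T/\tau$. The
invariance of $\mu_N$ and \eqref{TAILN} give
\[
\mu_N(A_N^c)\le\frac{3T}{\tau}\,\mu_N(\|z\|_s>K)\le CTe^{-cK^2},
\]
where the factor $K^{2/\theta}$ has been absorbed by decreasing $c$. Since
$\mu_N\to\mu$ in total variation,
\begin{equation}\label{BAD}
\limsup_{N\to\infty}\mu(A_N^c)\le CTe^{-cK^2}.
\end{equation}
By Lemma \ref{LEM:CPT}, a point that lies in infinitely many $A_N$ lies in
$A_\infty$. Thus $\ind_{A_\infty^c}\le\liminf_N\ind_{A_N^c}$, and Fatou's lemma
yields
\begin{equation}\label{BAD2}
\mu\big(A_\infty(T,K)^c\big)\le CTe^{-cK^2}.
\end{equation}

Let $\Sigma_s$ be the set of data having a global solution in $\F^s$ that obeys
a bound of the form \eqref{GROWTH}. By uniqueness,
\[
\Sigma_s=\bigcup_{L\in\N}\ \bigcap_{j\ge1}A_\infty\big(2^j,L\sqrt j\big).
\]
So $\Sigma_s$ is Borel. By \eqref{BAD2},
$\mu(\Sigma_s^c)\le C\sum_{j\ge1}2^je^{-cL^2j}$ for every $L$, and hence
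$\mu(\Sigma_s)=1$. The sets $\Sigma_s$ decrease as $s$ increases. Therefore
$\Sigma=\bigcap_{3/4<s<1}\Sigma_s$ is a Borel set of full measure.

For $\zeta\in\Sigma$, uniqueness shows that the solution $\Phi(t)\zeta$ does not
depend on $s$. It has continuous coefficients and is locally bounded in
$\F^{s'}$ for $s<s'<1$, so it is continuous in $\F^s$. Given $T$, put
$K=1+\sup_{|t|\le T}\|\Phi(t)\zeta\|_s$ and $J=\lceil T/\tau(K)\rceil$. Apply
Theorem \ref{THM:LWP}\,(b) $J$ times in each direction of time. This shows that
the solution map on $[-T,T]$ is defined and $2^J$-Lipschitz on the $\F^s$-ball
of radius $2^{-J}$ about $\zeta$. We have proved (a).

\smallskip
\noindent$\bullet$ {\bf Part 2:} \emph{Invariance.}
A time translate of a solution obeying \eqref{GROWTH} is again such a solution.
So $\Phi(t)\Sigma\subset\Sigma$, and uniqueness gives the group law. Each
$\Phi(t)$ is Borel, since it is continuous on each of the closed sets
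$A_\infty(T,K)$, $K\in\N$, where $T=\max(|t|,1)$, and these sets cover $\Sigma$.

Fix $t$, this $T$, and a continuous function $G:\X\to[-1,1]$. For every $K\ge1$
and every $\zeta\in\Sigma$,
\begin{equation}\label{POINT}
\ind_{A_N}(\zeta)\,\big|G(\Phi_N(t)\zeta)-G(\Phi(t)\zeta)\big|\longrightarrow0
\qquad\text{as }N\to\infty .
\end{equation}
Indeed, if $\zeta\in A_N$ for infinitely many $N$, apply Lemma \ref{LEM:CPT} to
the sequence of all such $N$. Otherwise the left side is eventually zero.

Since $\int G\circ\Phi_N(t)\,d\mu_N=\int G\,d\mu_N$ and $\mu_N\to\mu$ in total
variation, we have $\int G\circ\Phi_N(t)\,d\mu\to\int G\,d\mu$. Using
\eqref{POINT} with dominated convergence, and then \eqref{BAD}, we conclude that
\begin{align*}
\Big|\int G\circ\Phi(t)\,d\mu-\int G\,d\mu\Big|
&\le\limsup_{N\to\infty}\int\big|G\circ\Phi(t)-G\circ\Phi_N(t)\big|\,d\mu\\
&\le2\limsup_{N\to\infty}\mu(A_N^c)\le CTe^{-cK^2}.
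\end{align*}
Let $K\to\infty$. Bounded continuous functions determine a Borel probability
measure on a metric space, so $\Phi(t)$ preserves $\mu$. This proves (b).
\end{proof}

\section{Appendix: On Well-Posedness in $\HH^{s_1,s_2}$}

The local result \cite[Theorem 1.2]{OH} was not needed above. It follows from
the gain of regularity in \eqref{GAIN}.

\begin{corollary}
Let $|\g|\ne0,1$, $s_1<\frac12$ and $\frac56\le s_2<1$. For data in a ball of
$\HH^{s_1,s_2}$, the solutions given by Theorem \ref{THM:LWP} with $s=s_2$ stay
bounded in $\HH^{s_1,s_2}$ on $[-\tau,\tau]$, and they depend on the data in a
Lipschitz way in that norm. They are continuous in time with values in
$H^{s_1}\times H^{s_1-\frac12}$.
\end{corollary}

\begin{proof}
The substitution $(u,v)\mapsto(e^{i\al v_0t}u,\,v-v_0)$ maps solutions to
solutions, and the factor $e^{\pm i\al v_0t}$ is Lipschitz in $v_0$ for
$|t|\le1$. So it suffices to consider solutions $z,\wt z$ with
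$v_0=\wt v_0=0$. For these, the terms with $k=0$ in the proof of Proposition
\ref{PROP:DIFF} vanish. Let $S(t)$ be the linear flow, and let $K\ge1$ bound the
data in $\F^s$. Since $s+\dl=3s-\frac32\ge1$, the left side of \eqref{GAIN} and
Theorem \ref{THM:LWP}\,(b) give
\[
\big\|z(t)-\wt z(t)-S(t)(\zeta-\wt\zeta)\big\|_1\lesssim K^2\|\zeta-\wt\zeta\|_s ,
\qquad |t|\le\tau .
\]
Now $\F^1\subset\HH^{s_1,s_2}\subset\F^s$, and $S(t)$ is an isometry of
$\HH^{s_1,s_2}$. This proves the Lipschitz bound and, with $\wt z=0$, the
boundedness. Finally, $z(t)-S(t)\zeta$ is bounded in $\F^1$ and has continuous
coefficients, so it is continuous in $\HH^{s_1,s_2}$, while $S(t)\zeta$ is
continuous in $H^{s_1}\times H^{s_1-\frac12}$.
\end{proof}

By iteration, the last assertion of Theorem \ref{THM:MAIN}\,(a) also holds with
these spaces $\HH^{s_1,s_2}$ in place of $\F^s$.

\end{document}
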